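\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Const}{\mathit{Const.}\,}
\newcommand{\dimB}{\overline{\dim}_B\,}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diam}{diam}

\title{H\"older Regularity of Random Curves\\ by Sorting Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Aizenman and Burchard showed that power bounds on the probabilities of
multiple crossings of spherical shells force all the curves of a random
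system to have H\"older parametrizations with a stochastically bounded
constant. A short proof of their theorem is given, with the original
exponent and the original dependence on the curve's diameter. The
increments of a curve are sorted by size, and each in turn is placed in the
largest vacant dyadic cube containing its starting point. This bounds the
$p$-variations of all the curves by one sum over cubes, whose mean is
dominated by a geometric series. The argument also gives a moment bound on
the H\"older constant, makes explicit what is needed below the
short-distance cutoff, and yields the accompanying theorem on scaling
limits.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General framework}

The connected paths of a critical lattice model become longer and more
contorted as the mesh is refined. The regularity theorem of Aizenman and
Burchard \cite{AB} limits their contortion, using only the probabilities
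with which spherical shells are crossed. It has become a standard step in
the construction of scaling limits; see for instance \cite{KS,TU}. Our
purpose is to derive it from one combinatorial observation and one
expectation value.

We use the following terminology, most of it taken from \cite{AB}.
\begin{itemize}
\item[i.] A \emph{curve} $\C$ in a compact set $\Lambda\subset\R^d$ is
represented by a continuous map $f:[0,1]\to\Lambda$. The distance between
two curves is $\inf_\phi\|f_1-f_2\circ\phi\|_\infty$, with $\phi$ ranging
over the increasing homeomorphisms of $[0,1]$. Maps at distance zero are
\emph{parametrizations} of the same curve.
\item[ii.] A \emph{segment} $\sigma$ is the restriction of $f$ to an
interval $[s,t]$ with $s<t$. It \emph{starts} at $f(s)$, and its
\emph{span} is $|\sigma|=|f(t)-f(s)|$. Segments are \emph{non-overlapping}
if their time intervals have disjoint interiors.
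\item[iii.] A \emph{configuration} $\F$ is a closed set of curves. The
configurations in $\Lambda$, with the Hausdorff metric, form the space
$\Omega_\Lambda$.
\item[iv.] A \emph{system of random curves} is a family of random
configurations $\F_\delta$, $0<\delta\le1$, with laws $\mu_\delta$, where
$\F_\delta$ consists of polygonal paths of step size $\delta$. We also
admit $\delta=0$, in which case the curves are arbitrary.
\item[v.] The \emph{multiplicity} $m_\delta$ is the largest number of
vertices, counted with repetition, that a single curve of $\F_\delta$ has
in a set of diameter at most $\delta$. (Any random variable bounding this
number will serve.) We put $m_0=0$.
\end{itemize}

\noindent\textbf{Definition}\ \ Random variables $X_\delta\ge0$ are
\emph{stochastically bounded} if
$\sup_\delta\Prob(X_\delta\ge u)\to0$ as $u\to\infty$.

\medskip
Throughout, $\Const$ denotes finite constants which do not depend on
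$\delta$, on the scale, or on the position in space.

\subsection{Main results}

A segment \emph{traverses} the shell $D(x;r,R)=\{y: r\le|y-x|\le R\}$ if
one of its endpoints is at distance less than $r$ from $x$, and the other
at distance greater than $R$. A curve traverses the shell $k$ \emph{times}
if $k$ non-overlapping segments of it do so. Since the inequalities are
strict, such segments can be trimmed to be disjoint, and the
configurations containing such a curve form an open subset of
$\Omega_\Lambda$. The hypothesis of \cite{AB} is:

\begin{itemize}
\item[\textbf{(H1)}] \emph{Multiple crossings are unlikely.} There are
$K_k<\infty$ and $\lambda(k)\ge0$, with $\lambda(k)\to\infty$ as
$k\to\infty$, such that
\begin{equation}\label{eq:H1}
\Prob\bigl(\text{some $\C\in\F_\delta$ traverses $D(x;r,R)$ $k$ times}\bigr)
\ \le\ K_k\Bigl(\frac rR\Bigr)^{\lambda(k)}
\end{equation}
for all $k$, $\delta$ and $x$, and all $0<r<R\le1$ with $r\ge\delta$.
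\end{itemize}

This hypothesis is silent about distances below $\delta$. For the cutoff to
do its job there, a path should not pile up its steps in one place:

\begin{itemize}
\item[\textbf{(H0)}] \emph{The cutoff is effective.} For each $\eta>0$,
$\delta^\eta m_\delta$ is stochastically bounded.
\end{itemize}

For self-avoiding lattice paths $m_\delta$ is bounded by a constant, and
there is nothing to check. The following is Theorem~1.1 of \cite{AB}, with
an explicit form of the random constant.

\begin{thm}[Regularity]\label{thm:reg}
Let a system of random curves in a compact set $\Lambda\subset\R^d$ satisfy
\textbf{H1}, with $\lambda(1)<d$. Let $\eps>0$ and
$p=d-\lambda(1)+\eps\ge1$. Then every nonconstant curve $\C\in\F_\delta$
has a parametrization $\gamma$ such that, for all $t_1,t_2\in[0,1]$,
\begin{equation}\label{eq:holder}
|\gamma(t_1)-\gamma(t_2)|\ \le\
\kappa_{\eps;\delta}\; g(\diam\C)^{1+\eps}\;|t_1-t_2|^{1/p},
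\qquad g(r)=r^{-\frac{\lambda(1)}{d-\lambda(1)}} .
\end{equation}
The random variable $\kappa_{\eps;\delta}$ is the same for all the curves,
and
\begin{equation}\label{eq:kappa}
\kappa_{\eps;\delta}^{\,p}=(1+\delta^{\eps/2}m_\delta)\,Y_\delta
\qquad\text{with}\qquad \sup_\delta\E\,Y_\delta<\infty .
\end{equation}
In particular, under \textbf{H0} it is stochastically bounded.
\end{thm}

\noindent\textbf{Remarks:} \emph{i.} Condition \textbf{H0} is not written
in \cite{AB}, but the stochastic boundedness is false without some such
convention. The proof given there applies \eqref{eq:H1}, for large $k$,
also to inner radii below $\delta$, and that reading of \textbf{H1} implies
\textbf{H0}. The counterexample and the implication are in the Appendix.
The requirement $p\ge1$ is no restriction, since only constant curves have
H\"older exponents above one.

\emph{ii.} The case $\delta=0$ covers arbitrary continuous curves for which
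\eqref{eq:H1} holds at all radii. It then gives a bound on
$\E\,\kappa^p$ which depends only on $\Lambda$, $\eps$ and the constants in
\textbf{H1}.

\emph{iii.} It is observed in \cite{AB} that a single $k$ with
$\lambda(k)>d$ gives some positive H\"older exponent. The present proof
gives, for $\lambda(1)\le d-1$, every exponent below $1/p_k$, where
\begin{equation}\label{eq:pk}
p_k=\frac{d-\lambda(1)}{1-\lambda(1)/\lambda(k)}\ \le\ d .
\end{equation}

\medskip
The original proof passes through the \emph{tortuosity}, the number of
pieces of diameter $\ell$ into which a curve must be cut. A union bound
produces a random scale below which no shell $D(x;\ell^{1+\eps},\ell)$ is
crossed $k$ times. Below that scale, tortuosity is compared with covering
numbers. These are controlled by a second estimate, summed with logarithmic
weights over both $\ell$ and the diameter, and a parametrization is then
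assembled from the tortuosities at all scales. The later accounts known to
us keep this plan; see Sun \cite{Sun}, Werness \cite{Werness}, and Binder
and Richards \cite[Sect.~5.2]{BR}. The short arguments in Werner's lectures
\cite{Werner} and in the work of Abuzaid \cite{Abu} are aimed at
precompactness, rather than at \eqref{eq:holder}.

Here we use no tortuosity, covering numbers or random scale. To each dyadic
cube $Q$ we attach the distance $R_k(Q)$ reached by $k$-fold crossings from
its vicinity. Leaving the cutoff aside, we show that the $p$-variation of
every curve satisfies
\[
(\diam\C)^a\,V_p(\C)\ \le\ \sum_Q\,(2R_1(Q))^a\,(2R_k(Q))^p .
\]
For $a$ just below $\lambda(1)$ and $k$ large, \textbf{H1} says that each
term has mean of order $(\diam Q)^{a+p}$. The sum therefore has finite mean
when $a+p>d$, and this accounts for the exponent in \eqref{eq:holder}.

The same tools give Theorem~1.2 of \cite{AB}, for which \textbf{H0} is not
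needed. Let $\alpha(\C)$ be the supremum of the H\"older exponents of the
parametrizations of $\C$, and let $\dimB$ and $\dim_{\mathcal H}$ denote
the upper box dimension and the Hausdorff dimension.

\begin{thm}[Scaling limit]\label{thm:lim}
Under \textbf{H1}, every sequence $\delta_n\to0$ has a subsequence along
which $\mu_{\delta_n}$ converges weakly to a probability measure on
$\Omega_\Lambda$. For any such limit, almost surely all the nonconstant
curves of the configuration satisfy
\begin{equation}\label{eq:dims}
\dimB\C=\alpha(\C)^{-1}\le d-\lambda(1),
\qquad \dim_{\mathcal H}\C\le d-\lambda(2).
\end{equation}
\end{thm}

The lower bound on dimensions in \cite[Theorem~1.3]{AB} is a separate
result, with a different hypothesis, and is not treated here.

Section~\ref{sect:det} contains the deterministic part of the argument,
whose main point is Lemma~\ref{lem:sort}. In Section~\ref{sect:random} we
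take the expectation and prove Theorem~\ref{thm:reg}. These two sections
quote no result beyond the inequalities of H\"older and Markov.
Section~\ref{sect:limit} treats scaling limits, and the Appendix discusses
the cutoff.

\section{Analysis of curves through variation}\label{sect:det}

In this section nothing is random. We first recall how variation produces
a parametrization, and then bound the variation in terms of crossings.

\subsection{Variation and H\"older continuity}

For $p\ge1$ let
\[
V_p(\C)=\sup\sum_i|\sigma_i|^p ,
\]
the supremum being over the partitions of $\C$ into finitely many segments.
It does not depend on the parametrization. The next two facts are classical
(for the first see \cite[Ch.~5]{FV}).

\begin{lem}\label{lem:var}
Let $p\ge1$.
\begin{itemize}
\item[i.] If $V_p(\C)<\infty$, then $\C$ has a parametrization with
$|\gamma(u)-\gamma(u')|^p\le2V_p(\C)\,|u-u'|$.
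\item[ii.] For a polygonal path, the supremum may be restricted to
partitions at vertices.
\end{itemize}
\end{lem}

\begin{proof}
\emph{i.} We may assume $V=V_p(\C)>0$. Let $v(t)$ be the $p$-variation of
$f$ on $[0,t]$, so that $|f(t)-f(s)|^p\le v(t)-v(s)$ for $s<t$. The
function $w(t)=\frac12(t+v(t)/V)$ increases strictly from $0$ to $1$. Hence
$\phi(u)=\inf\{t:w(t)\ge u\}$ is a nondecreasing map of $[0,1]$ onto
itself. It is thus continuous, and $\gamma=f\circ\phi$ parametrizes $\C$.
If $\phi(u)<s<t<\phi(u')$, then $u\le w(s)<w(t)<u'$, and so
$|f(t)-f(s)|^p\le2V(u'-u)$. Let $s\downarrow\phi(u)$ and
$t\uparrow\phi(u')$.

\emph{ii.} Take $f$ affine on each step. Suppose a partition time $t_i$ is
interior to a step. As $t_i$ varies within that step and within
$[t_{i-1},t_{i+1}]$, the sum is a convex function of $t_i$. Without
lowering the sum, we can therefore move $t_i$ until it reaches a vertex or
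merges with a neighbor. Repeat until no such time is left.
\end{proof}

\subsection{Variation and crossings}

Fix a configuration $\F$, and write $B(x,r)$ for the open ball.

\medskip\noindent\textbf{Definition}\ \ The \emph{$k$-fold reach}
$R_k(x,r)$ is the supremum of the $R>r$ for which some curve of $\F$
traverses $D(x;r,R)$ $k$ times. If there is no such $R$, then $R_k(x,r)=r$.

\medskip
A curve of $\F$ which meets $B(x,r)$ stays within distance $R_1(x,r)$ of
$x$. Among $k$ non-overlapping segments of it which start in $B(x,r)$, at
least one ends within distance $R_k(x,r)$ of $x$. Thus, for $\C\in\F$ and
non-overlapping segments $\sigma_1,\dots,\sigma_k$ of $\C$,
\begin{align}
\C\text{ meets }B(x,r)&\quad\Longrightarrow\quad
  \diam\C\le2R_1(x,r),\label{eq:one}\\
\sigma_1,\dots,\sigma_k\text{ start in }B(x,r)&\quad\Longrightarrow\quad
  \min_i|\sigma_i|<2R_k(x,r).\label{eq:many}
\end{align}

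Enclose $\Lambda$ in a half-open cube of diameter $L\ge1$. Its $n$-th
dyadic subdivision $\D_n$ consists of $2^{nd}$ half-open cubes of diameter
$2^{-n}L$. Fix $k$. For $Q\in\D_n$ with center $x_Q$, set
\[
r_n=2^{k-n}L,\qquad B_Q=B(x_Q,r_n),\qquad R_j(Q)=R_j(x_Q,r_n).
\]
The radius is chosen so that $B_Q$ contains $Q$ and its ancestors up to
$k-1$ generations back.

\begin{lem}[Sorting]\label{lem:sort}
Let $0\le N\le\infty$. Consider finitely many non-overlapping segments
$\sigma_i$ of a curve $\C\in\F$, of which at most $m$ start in any one cube
of $\D_N$. Then
\begin{equation}\label{eq:sort}
\sum_i|\sigma_i|^p\ \le\ \sum_{n<N}S_n+m\,S_N,
\qquad\text{where}\quad
S_n=\sum_{Q\in\D_n:\ Q\cap\C\ne\emptyset}(2R_k(Q))^p .
\end{equation}
For $N=\infty$ there is no condition on the starting points, and no last
term.
\end{lem}

\begin{proof}
Take the segments in order of decreasing span. Place each one in the
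largest cube of $\bigcup_{n<N}\D_n$ which contains its starting point and
is still vacant. If there is no such cube, place it in the cube of $\D_N$
containing its starting point; for $N=\infty$ this never happens. Only
cubes meeting $\C$ are used. Those of $\D_N$ receive at most $m$ segments
each, and the others at most one. It therefore suffices to show that a
segment $\sigma$ placed in $Q\in\D_n$ has
\[
|\sigma|\le2R_k(Q).
\]
If $n<k$, then $|\sigma|\le L\le r_n\le R_k(Q)$. If $n\ge k$, consider the
$k-1$ nearest ancestors of $Q$. When the turn of $\sigma$ came, each of
them already held a segment. These segments and $\sigma$ are $k$
non-overlapping segments starting in $B_Q$, and $\sigma$, being the last,
has the smallest span. Now apply \eqref{eq:many}.
\end{proof}

\noindent\textbf{Remark:} The placement rule is borrowed from computer
science. Insertion at the first vacant node defines the digital search tree
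of Coffman and Eve \cite{CE}, and a spatial tree with the items of highest
priority nearest the root is McCreight's priority search tree \cite{McC}.
We have not seen it applied to crossing estimates.

\section{Regularity in random systems}\label{sect:random}

It remains to average the right side of \eqref{eq:sort}. The hypothesis
enters only as a bound on the tail of the ratio $R_k(x,r)/r$.

\subsection{Moments of the reach}

\begin{lem}\label{lem:mom}
Let $a\ge0$, $p>0$ and $k$ satisfy
\begin{equation}\label{eq:adm}
\frac a{\lambda(1)}+\frac p{\lambda(k)}<1 ,
\end{equation}
where the first fraction is read as $0$ if $a=0$. If \eqref{eq:H1} holds
for $1$ and for $k$, then for all $x$ and all positive $r\ge\delta$
\[
\E\bigl[R_1(x,r)^a\,R_k(x,r)^p\bigr]\ \le\ \Const r^{a+p}.
\]
\end{lem}

\begin{proof}
For $j\in\{1,k\}$ and every $R>r$,
\begin{equation}\label{eq:tail}
\Prob\bigl(R_j(x,r)>R\bigr)\ \le\ \Const(r/R)^{\lambda(j)} .
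\end{equation}
For $R\le1$ this is \eqref{eq:H1}. For $R>1$ note that the event is empty
unless $R<r+L$. In that case either $r<1$ and $R<1+L$, and we use
\eqref{eq:H1} with outer radius $1$, or $r\ge1$ and $r/R>1/(1+L)$, and the
bound is trivial.

Integrating \eqref{eq:tail} gives $\E\,R_j(x,r)^q\le\Const r^q$ for
$0<q<\lambda(j)$, and this also holds for $q=0$. Choose $\theta$ with
$a/\lambda(1)<\theta<1-p/\lambda(k)$. By H\"older's inequality,
\[
\E\bigl[R_1^aR_k^p\bigr]\le
\bigl(\E\,R_1^{a/\theta}\bigr)^{\theta}
\bigl(\E\,R_k^{p/(1-\theta)}\bigr)^{1-\theta}\le\Const r^{a+p}.\qedhere
\]
\end{proof}

Let $N$ be the least $n\ge0$ with $2^{-n}L\le\delta$, or $N=\infty$ if
$\delta=0$. Then $r_n\ge\delta$ for $n\le N$. Hence, under \eqref{eq:adm},
the sums
\begin{equation}\label{eq:Z}
Z_n=\sum_{Q\in\D_n}(2R_1(Q))^a\,(2R_k(Q))^p
\qquad\text{satisfy}\qquad
\E\,Z_n\le\Const2^{-n(a+p-d)}
\end{equation}
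for all finite $n\le N$.

\subsection{Proof of the regularity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $a=\max\{\lambda(1)-\eps/2,\,0\}$, so that $a+p-d\ge\eps/2$. Since
$\lambda(k)\to\infty$, we can fix $k$ for which \eqref{eq:adm} holds.

Let $\C\in\F_\delta$. If $\delta>0$, then by Lemma~\ref{lem:var}.ii we need
only consider partitions at vertices, and to these Lemma~\ref{lem:sort}
applies with $m=m_\delta$. If $\delta=0$, it applies to all partitions.
Every cube appearing in \eqref{eq:sort} meets $\C$, and so has
$\diam\C\le2R_1(Q)$ by \eqref{eq:one}. Consequently
\begin{equation}\label{eq:main}
(\diam\C)^a\,V_p(\C)\ \le\ \sum_{n<N}Z_n+m_\delta Z_N
\ \le\ (1+\delta^{\eps/2}m_\delta)\,Z ,
\end{equation}
where $Z=\sum_{n<N}Z_n+\delta^{-\eps/2}Z_N$, and the terms with $Z_N$ are
absent if $\delta=0$. The right side does not depend on $\C$. By
\eqref{eq:Z} and $2^{-N}\le\delta$, we have $\E\,Z\le\Const$

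Lemma~\ref{lem:var}.i now provides a parametrization with
\[
|\gamma(t_1)-\gamma(t_2)|\le
\bigl[2(1+\delta^{\eps/2}m_\delta)Z\bigr]^{1/p}\,
(\diam\C)^{-a/p}\,|t_1-t_2|^{1/p}.
\]
Since $a/p\le\lambda(1)/(d-\lambda(1))$ and $\diam\C\le L$, the middle
factor is at most $\Const g(\diam\C)^{1+\eps}$. This proves
\eqref{eq:holder} and \eqref{eq:kappa}, with $Y_\delta$ a constant multiple
of $Z$. By Markov's inequality $Y_\delta$ is stochastically bounded, and
under \textbf{H0} so is the other factor in \eqref{eq:kappa}.
\end{proof}

The derivation of \eqref{eq:main} used only $p\ge1$, $a+p>d$ and
\eqref{eq:adm}, with $a+p-d$ in the role of $\eps/2$. If $\lambda(k)>d$ and
$p$ is slightly above the value \eqref{eq:pk}, these conditions are met by
taking $a$ slightly above $d-p$, or $a=0$ when $\lambda(1)=0$. That proves
Remark~\emph{iii}.

\section{Compactness and scaling limits}\label{sect:limit}

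We turn to Theorem~\ref{thm:lim}. The one general result needed is the
following form of Prohorov's theorem, valid in any metric space.

\medskip\noindent\textbf{Theorem} (Prohorov--Le Cam, see
\cite[Ch.~7, Theorem~36]{Pol})\ \ \emph{Let $\mu_n$ be Borel probability
measures. Suppose that for each $\eps>0$ there is a compact set $A$ such
that $\liminf_n\mu_n(G)\ge1-\eps$ for every open $G\supset A$. Then a
subsequence of $\mu_n$ converges weakly to a probability measure.}

\subsection{Existence of limits}

To avoid \textbf{H0}, we replace each curve by a nearby polygon. Polygonal
approximation serves the same end in \cite{Abu}, where precompactness is
obtained under weaker hypotheses.

In \eqref{eq:Z} take $a=0$, $p=d+1$, and $k$ with $\lambda(k)>p$. Put
$h=Z_N^{1/p}$. Then $h\ge2R_k(Q)>0$ for all $Q\in\D_N$, and
$\E\,h^p\le\Const\delta$, so $h\to0$ in probability as $\delta\to0$.

Given $\C\in\F_\delta$, mark its starting point. Then repeatedly mark the
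first later point at distance $h$ from the last mark, for as long as there
is one. By uniform continuity the process stops. The polygon $\C'$ through
the marks is within distance $2h$ of $\C$. The segments of $\C$ between
successive marks have span $h$, so by \eqref{eq:many} fewer than $k$ of
them start in any cube of $\D_N$. A partition of $\C'$ at vertices thus
corresponds to segments of $\C$, with the same spans, to which
Lemma~\ref{lem:sort} applies with $m=k$. By Lemma~\ref{lem:var}.ii,
\begin{equation}\label{eq:polygon}
V_p(\C')\le k\sum_{n\le N}Z_n\qquad\text{for all }\C\in\F_\delta ,
\end{equation}
and the right side has bounded mean.

Let $\Lambda'$ be the convex hull of $\Lambda$. By Lemma~\ref{lem:var}.i
and the Arzel\`a--Ascoli theorem, the set of curves in $\Lambda'$ with
$V_p\le u$ has compact closure. The closed subsets of this closure form a
compact set $A_u\subset\Omega_{\Lambda'}$. By \eqref{eq:polygon}, with
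probability at least $1-\Const/u$ the configuration $\F_\delta$ is within
distance $2h$ of $A_u$. Since $h\to0$ in probability, the Prohorov--Le Cam
theorem applies along any sequence $\delta_n\to0$. The limit is carried by
the closed subset $\Omega_\Lambda$. This proves the first assertion of
Theorem~\ref{thm:lim}.

\subsection{Dimensions of the limiting curves}

The events in \eqref{eq:H1} are open. Any weak limit therefore satisfies
\textbf{H1} with $\delta=0$, and we now work under such a measure.

\medskip\noindent\emph{The equality in \eqref{eq:dims}.}
An $\alpha$-H\"older curve is covered by $O(\ell^{-1/\alpha})$ sets of
diameter $\ell$, so $\dimB\C\le\alpha(\C)^{-1}$. For the converse fix
$\theta\in(0,1)$, $q>d/\theta$, and $k$ with $\lambda(k)>q$. By
Lemma~\ref{lem:mom},
\[
W=\sum_n\sum_{Q\in\D_n}\bigl(R_k(Q)/r_n^{1-\theta}\bigr)^q
\qquad\text{has}\qquad
\E\,W\le\Const\sum_n2^{n(d-\theta q)}<\infty .
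\]
Inserting $R_k(Q)\le W^{1/q}r_n^{1-\theta}$ in Lemma~\ref{lem:sort}, with
$N=\infty$, we get for every curve of the configuration and every $p\ge1$
\[
V_p(\C)\le(2W^{1/q})^p\sum_n r_n^{p(1-\theta)}\,
\#\{Q\in\D_n:Q\cap\C\ne\emptyset\}.
\]
On the almost sure event $W<\infty$, this is finite whenever
$p(1-\theta)>\dimB\C$. As $\dimB\C\ge1$ for nonconstant $\C$,
Lemma~\ref{lem:var}.i gives $\alpha(\C)^{-1}\le\dimB\C/(1-\theta)$. Let
$\theta\to0$ along a sequence.

\medskip\noindent\emph{The inequalities in \eqref{eq:dims}.}
Here we follow the box counting and the backbone argument of \cite{AB}. For
$j=1,2$ and $b>0$, let $\nu_n(j,b)$ be the number of $Q\in\D_n$ with
$R_j(Q)>b$. By \eqref{eq:tail} its mean is $O(2^{n(d-\lambda(j))})$. Hence,
almost surely,
\[
\sum_n2^{-ns}\,\nu_n(j,b)<\infty
\qquad\text{for all rational $b>0$ and $s>d-\lambda(j)$.}
\]
If $\diam\C>2b$, then by \eqref{eq:one} every cube of $\D_n$ meeting $\C$
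is counted in $\nu_n(1,b)$. Thus $\dimB\C\le d-\lambda(1)$.

Next, let $\C_b$ be the set of points of $\C$ farther than $2b$ from both
of its endpoints. Suppose $r_n<b$ and $Q\in\D_n$ contains a point of
$\C_b$. Cutting the curve at that point gives two segments traversing
$D(x_Q;r_n,b)$, so $Q$ is counted in $\nu_n(2,b)$. Hence each nonempty
$\C_b$ has $\dim_{\mathcal H}\C_b\le d-\lambda(2)$. Apart from its
endpoints, $\C$ is a countable union of such sets. The proof of
Theorem~\ref{thm:lim} is complete.\qed

\appendix
\section{The short-distance cutoff}

This appendix is not used in the proofs above. It explains why
Theorem~\ref{thm:reg} recovers the whole of the statement that is
established in \cite{AB}.

\subsection{Some condition is necessary}

Let $\Lambda$ be the unit cube, and let $\F_\delta$ consist of one path
which makes $n=\lceil e^{1/\delta}\rceil$ steps back and forth along an
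interval of length $\delta$. It can traverse a shell with $r\ge\delta$ only
if $R\le2r$. So \textbf{H1} holds for any choice of exponents, with
$K_k=2^{\lambda(k)}$. In any parametrization some step takes time at most
$1/n$, and \eqref{eq:holder} forces
\[
\kappa_{\eps;\delta}\ \ge\ \delta\,g(\delta)^{-1-\eps}\,n^{1/p}
\ \longrightarrow\ \infty\qquad(\delta\to0).
\]
Bounds restricted to $r\ge\delta$ therefore cannot by themselves make
$\kappa_{\eps;\delta}$ stochastically bounded.

\subsection{Crossing bounds below the cutoff}

In \cite[Lemma~3.1]{AB} the crossing bound is applied, with $k$ large, to
shells whose inner radius is smaller than $\delta$. With the hypothesis so
understood, our condition is automatic.

\begin{lem}
If for all large $k$ the bound \eqref{eq:H1} holds also for $0<r<\delta$,
then \textbf{H0} holds.
\end{lem}

\begin{proof}
Fix $\eta>0$ and a large $k$ with $\eta\lambda(k)\ge d(1+\eta)$; in
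particular $\lambda(k)>d$. For $u\ge3$, cover $\Lambda$ by at most
$\Const r^{-d}$ grid cubes of diameter $r=\delta^{1+\eta}/u$. If one of
them, with center $x$, contains more than $k$ vertices of a curve, then $k$
steps of length $\delta$ start in it, and each traverses $D(x;r,\delta/2)$.
The probability that this happens anywhere is at most
\[
\Const r^{-d}(r/\delta)^{\lambda(k)}\ \le\ \Const u^{d-\lambda(k)} .
\]
Otherwise $m_\delta\le\Const(\delta/r)^d=\Const u^d\delta^{-d\eta}$. Thus
$\delta^{d\eta}m_\delta$ is stochastically bounded, and $\eta$ was
arbitrary.
\end{proof}

\subsection{Lattice and Poisson models}

In the percolation and spanning tree models of \cite{AB}, condition
\textbf{H0} can be seen directly. For paths on $\delta\mathbb Z^d$ which
visit each site a bounded number of times, $m_\delta\le\Const$ In the
droplet model and the Euclidean spanning tree, the vertices of a path are
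distinct points of a Poisson process with density of order $\delta^{-d}$.
Then $m_\delta$ is at most the largest number of points in one of
$O(\delta^{-d})$ fixed balls of radius $2\delta$. So
$\E\,m_\delta^q=O(\delta^{-d})$ for every $q$, which implies \textbf{H0}.
The steps in these two models have varying lengths, but that is harmless:
Sections~\ref{sect:det}--\ref{sect:limit} make no use of the length of a
step.

\end{document}
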